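\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\mcal}{\mathcal}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Effb}{\overline{\mathrm{Eff}}}

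\begin{document}
\title[Picard number two over number fields]{On irrational nef cones of Calabi-Yau manifolds with Picard number two over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $n\geq4$ we construct a smooth, simply connected Calabi-Yau $n$-fold in the strict sense, defined over a number field, which has Picard number two over that field, an infinite automorphism group and an irrational nef cone. In odd dimensions the automorphism group is always finite. The corresponding question over the complex numbers, which goes back to work of Oguiso and of Lazi\'c and Peternell, is not decided here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero. By a \emph{strict Calabi-Yau manifold} over $k$ we mean a smooth projective variety $X$ of dimension $n\geq3$ which is geometrically connected and geometrically simply connected, and which satisfies $K_X\simeq\OO_X$ and $H^i(X,\OO_X)=0$ for $0<i<n$. The Picard number $\rho(X)$, the cones of divisors and the group $\Aut(X)$ always refer to line bundles and morphisms defined over $k$.

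According to the Cone conjecture of Morrison and Kawamata, $\Aut(X)$ should act on the effective nef cone with a rational polyhedral fundamental domain; see \cite{LOP18} for a survey. If $\rho(X)=2$, it therefore predicts that $\Nef(X)$ is irrational exactly when $\Aut(X)$ is infinite. This leads to the following question.

\begin{que}\label{que}
Let $X$ be a strict Calabi-Yau manifold with $\rho(X)=2$. Is $\Aut(X)$ finite? Is $\Nef(X)$ rational?
\end{que}

Over $\C$, Oguiso \cite{Og14} proved finiteness when $n$ is odd. He also showed that both statements fail for hyperk\"ahler fourfolds. Lazi\'c and Peternell \cite{LP13} proved the Cone conjecture in Picard number two when the birational automorphism group is infinite. They found strong restrictions on the Chern classes of a manifold with infinite $\Aut(X)$, and they record in \cite[Remark 4.9]{LP13} the expectation that the nef cone is rational in the strict case. There has since been much progress around the Cone conjecture, for instance \cite{Se26, Xu26}, but we know of no published answer to Question \ref{que} in even dimensions.

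We answer the first part of the question over number fields in every dimension, and the second part in every even dimension.

\begin{thm}\label{thm:A}
Let $n\geq3$. A strict Calabi-Yau manifold $X$ of dimension $n$ with $\rho(X)=2$ and with infinite $\Aut(X)$ exists over some number field if and only if $n$ is even.
\end{thm}

The content of Theorem \ref{thm:A} lies in the existence statement, and its precise form is as follows.

\begin{thm}\label{thm:B}
For every even $n\geq4$ there are a number field $k$ and a strict Calabi-Yau manifold $X$ of dimension $n$ over $k$ with $\rho(X)=2$ such that:
\begin{enumerate}
\item $\Aut(X)$ has an infinite cyclic subgroup of finite index;
\item $\Nef(X)=\Effb(X)$, and in a suitable basis of $N^1(X)_\Q$ this cone is spanned by $(3+\sqrt6,\,2)$ and $(3-\sqrt6,\,2)$.
\end{enumerate}
\end{thm}

This falls short of an answer over $\C$: our manifolds have geometric Picard number $10$. We also make no claim about the general Cone conjecture. What the theorems show for the complex problem is that a positive answer cannot come from arguments which apply equally to the Galois invariant part of the N\'eron-Severi group, such as the intersection theoretic arguments of \cite{Og14, LP13}. The known examples in Picard number two with a holomorphic $2$-form left this possibility open.

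The construction starts from the symmetric product of an Enriques surface. Oguiso and Schr\"oer \cite{OS11} obtained strict Calabi-Yau manifolds by resolving its double cover. These are of no use here, since the sum of the exceptional divisors is a Galois invariant class which raises the Picard number to at least three. We smooth the singularities instead, and we prove that the smoothing acquires no new divisor class. The smoothing is found as the fixed locus of an involution on a hyperk\"ahler manifold. The idea of studying such fixed loci through a degeneration to a singular symplectic variety is taken from Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS22}, and the deformation theory is due to Namikawa and Markman. The link between smoothings of transversal nodes and pluricanonical forms on the singular locus is familiar from Calabi-Yau threefolds, cf.\ \cite{Wi92}. Finally, we use monodromy and Hilbert's irreducibility theorem to cut the Picard number down to two. For cones and automorphisms of K3 surfaces over non-closed fields, see \cite{BLL20}.

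\section{Preliminaries}

This section fixes the notation and collects the known results on which the construction depends.

We write $N^1(X)$ for the group of line bundles modulo numerical equivalence. Recall that
$$N^1(X)_\Q=N^1(X_{\bar k})_\Q^{\Gal(\bar k/k)}.$$
If $X$ is a strict Calabi-Yau manifold, then $H^0(X,T_X)=H^0(X,\Omega_X^{n-1})=0$. Hence its automorphism scheme is \'etale, and only finitely many automorphisms fix a given ample class. If moreover $k=\C$, then $N^1(X)_\Q=H^2(X,\Q)$, and the Kuranishi space $\Def(X)$ is universal and, by the Bogomolov-Tian-Todorov theorem, smooth.

\begin{lem}\label{lem:extend}
Let $Y$ be a strict Calabi-Yau manifold over $\C$ and let $f\in\Aut(Y)$. Then a positive power of $f$ extends to an automorphism of the Kuranishi family which preserves every fibre.
\end{lem}
\begin{proof}
Let $P\subseteq H^n(Y,\Q)$ consist of the classes whose product with every element of $H^2(Y,\Q)$ vanishes. This is a Hodge substructure of the primitive cohomology, so it is polarised by the cup product. As $f$ preserves the cup product, the Hodge structure and a lattice in $P$, some power $f^d$ acts trivially on $P$.

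The period map $\Def(Y)\to\PS\big(H^n(Y,\C)\big)$, given by the line $H^{n,0}$, is an embedding of germs and is equivariant for $f$. Its image lies in $\PS(P_\C)$, because on every nearby fibre $H^2$ is of type $(1,1)$. Thus $f^d$ acts trivially on $\Def(Y)$.
\end{proof}

Let $S$ be a complex projective K3 surface, let $n\geq2$, and let $\nu\colon S^{[n]}\to S^{(n)}$ be the Hilbert-Chow morphism. With respect to the Beauville-Bogomolov form there is an orthogonal decomposition
$$H^2(S^{[n]},\Q)=H^2(S,\Q)\oplus\Q\delta,$$
where the first summand is $\nu^*H^2(S^{(n)},\Q)$ and $2\delta$ is the class of the exceptional divisor. The period map identifies $\Def(S^{[n]})$ with a germ of the period quadric \cite{Be83a}. The Kuranishi families of $S^{[n]}$ and $S^{(n)}$ are universal, since these spaces have no vector fields. We need the following special case of \cite[Theorem 2.2]{Na01} and of the main results of \cite{Ma10}.

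\begin{thm}\label{thm:NM}
The morphism $\nu$ extends to a morphism of the Kuranishi families, which lies over a finite map $\Def(S^{[n]})\to\Def(S^{(n)})$. This map is the quotient by the involution induced on the period quadric by the reflection in $\delta$.
\end{thm}

By universality, these maps are equivariant for $\Aut(S)$. We also use two results on automorphisms. The first is \cite[Proposition 10]{Be83b} together with \cite[Theorem 2.1]{HT13}, and the second is proved in \cite{BP83}.

\begin{thm}\label{thm:aut}
\begin{enumerate}
\item An automorphism of a K\"ahler deformation of $S^{[n]}$ is determined by its action on $H^2$.
\item If $E'$ is a very general Enriques surface, then the image of $\Aut(E')$ has finite index in the orthogonal group of the lattice $N^1(E')$.
\end{enumerate}
\end{thm}

The following classical surface is the source of the field $\Q(\sqrt6)$.

\begin{exa}\label{exa:clebsch}
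Let $S$ be the minimal resolution of the Hessian of the Clebsch cubic, that is, of the quartic surface
$$x_1+\dots+x_5=0,\qquad \frac1{x_1}+\dots+\frac1{x_5}=0$$
in $\PS^4$. It is a K3 surface, and $x_i\mapsto 1/x_i$ induces an involution $\iota$ of $S$ without fixed points, which commutes with the symmetric group $\Sy_5$. The Enriques surface $E=S/\iota$ contains ten smooth rational curves $C_{ij}$, indexed by the two-element subsets of $\{1,\dots,5\}$ and permuted accordingly by $\Sy_5$. Two different curves have intersection number $1$ if their index sets are disjoint, and $0$ otherwise; see \cite{DK02}.

The dual graph is the Petersen graph, so the intersection matrix has the eigenvalues $1$, $-1$ and $-4$. In particular the $C_{ij}$ form a basis of
$$M=H^2(E,\Q).$$
Let $G\simeq\Sy_4$ be the stabiliser of the index $5$. It acts faithfully on $M$, and $M^G$ has the basis
$$a=\sum_{i\leq4}C_{i5},\qquad b=\sum_{i<j\leq4}C_{ij}.$$
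We have $a^2=-8$, $a\cdot b=12$ and $b^2=-6$. Therefore $M^G$ has signature $(1,1)$, and the component of its positive cone which contains the ample classes is bounded by the irrational isotropic vectors
\begin{equation}\label{eq:rays}
x_\pm=(3\pm\sqrt6)a+2b.
\end{equation}
\end{exa}

\begin{nt}
From now on $S$, $\iota$, $E$, $M$ and $G$ are as in Example \ref{exa:clebsch}, and $h\in M$ is an ample class invariant under $\Sy_5$. We identify $M$ with the $\iota$-invariant part of $H^2(S,\Q)$, and we denote the anti-invariant part by $N$. Until the proof of Theorem \ref{thm:A}, we fix an even integer $n=2m\geq4$.
\end{nt}

\section{Constructing the smoothing}

In this section and the next we work over $\C$. We first describe the singular variety, and then we deform it.

The group $\langle\iota\rangle^m\rtimes\Sy_m$ acts on $S^m$ with quotient $E^{(m)}$. Let $W$ be the subgroup of those elements which involve $\iota$ in an even number of coordinates, and set
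$$Y_0=S^m/W.$$
The group $W$ is the Weyl group of type $D_m$. It is generated by its \emph{reflections}, which are the involutions with fixed loci $\{p_i=p_j\}$ and $\{p_i=\iota p_j\}$. Let $\Delta\subseteq Y_0$ be the image of the set of points whose stabiliser has order two.

\begin{lem}\label{lem:Y0}
\begin{enumerate}
\item The map $Y_0\to E^{(m)}$ is an \'etale double cover.
\item We have $K_{Y_0}\simeq\OO_{Y_0}$, $H^i(Y_0,\OO_{Y_0})=0$ for $0<i<n$, and $H^2(Y_0,\Q)\simeq M$.
\item The set $\Delta$ is smooth of codimension $2$, the variety $Y_0$ has transversal $A_1$-singularities along it, and the other singular points form a set of codimension at least $4$.
\item On each connected component of $\Delta$, all holomorphic functions are constant and the canonical bundle has order exactly two.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\iota$ acts freely, an element of $\langle\iota\rangle^m\rtimes\Sy_m$ with a fixed point involves $\iota$ an even number of times along each cycle of its permutation. Hence it lies in $W$, which gives (1). For the same reason every stabiliser is conjugate, in the larger group, to a product of symmetric groups permuting coordinates. This gives (3).

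Let $\omega_i$ be the symplectic form on the $i$-th factor. The holomorphic forms on $S^m$ are spanned by the products $\prod_{i\in I}\omega_i$, and the $W$-invariant ones by $1$ and $\omega_1\cdots\omega_m$. Similarly, the invariants in $H^2(S^m,\Q)=H^2(S,\Q)^m$ are the vectors $(u,\dots,u)$ with $u\in M$. As $W$ acts freely in codimension one, (2) follows.

For (4), it suffices by conjugation to treat the component coming from the transposition $s=(12)$. Let $V\subseteq\{p_1=p_2\}\simeq S^{m-1}$ be the set of points with stabiliser $\langle s\rangle$. Its complement has codimension at least two, so holomorphic functions on $V$ are constant. Our component is the quotient of $V$ by the free action of $C/\langle s\rangle$, where $C$ is the centraliser of $s$ in $W$. Every element of $C$ multiplies the volume form of $S^{m-1}$ by $\pm1$, and $(\iota,\iota,1,\dots,1)\in C$ multiplies it by $-1$. This proves (4).
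\end{proof}

Now consider the Hilbert scheme of $n=2m$ points on $S$. Let $B\subseteq\Def(S^{[n]})$ be the locus where the period is orthogonal to $M$, and let $B_0\subseteq B$ be the smooth divisor where it is also orthogonal to $\delta$. Set $B^\circ=B\setminus B_0$. We take for $B$ a small $\Sy_5$-invariant ball, which we shrink when necessary. Thus $B^\circ$ is connected. Let
$$\mcal X\longrightarrow\mcal Z\longrightarrow B$$
be the pullbacks to $B$ of the two Kuranishi families in Theorem \ref{thm:NM}, with fibres $X_t$ and $Z_t$.

\begin{lem}\label{lem:family}
For $t\in B^\circ$ the map $X_t\to Z_t$ is an isomorphism. The involution $\iota$ of $Z_0=S^{(n)}$ extends to an involution of $\mcal Z$ which preserves every fibre and commutes with the action of $\Sy_5$.
\end{lem}
\begin{proof}
The map $X_t\to Z_t$ is bimeromorphic and $Z_t$ is normal. If it is not an isomorphism, it contracts a curve. The classes in $H^2(Z_0,\Q)$ extend to $\mcal Z$, so they vanish on this curve. The class of the curve is then dual to a non-zero multiple of $\delta$. Thus $\delta$ is of type $(1,1)$ on $X_t$, and $t\in B_0$.

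The periods of the points of $B$ lie in $\PS(N_\C\oplus\C\delta)$. The involution of $S^{[n]}$ induced by $\iota$ acts by $-1$ on $N$ and fixes $\delta$. On $B$ it therefore agrees with the reflection in $\delta$. By Theorem \ref{thm:NM}, the image of $B$ in $\Def(S^{(n)})$ is fixed pointwise by $\iota$. Hence the action of $\iota$ on the Kuranishi family of $S^{(n)}$ pulls back to a fibrewise involution of $\mcal Z$. It commutes with $\Sy_5$ by universality.
\end{proof}

We denote this involution again by $\iota$. Let $\mcal F\subseteq\mcal Z$ be its fixed subspace, with fibres $F_t$. For $t\in B^\circ$ the fibre $F_t$ is smooth, being the fixed locus of an involution on a manifold.

\begin{lem}\label{lem:flat}
We have $F_0\simeq E^{(m)}$, and $\mcal F\to B$ is flat.
\end{lem}
\begin{proof}
As $\iota$ acts freely on $S$, an invariant cycle of degree $n$ can be written as $z=\xi+\iota\xi$, where $\xi$ and $\iota\xi$ have disjoint supports. The germ $(Z_0,z)$ is then a product $U\times U$ on which $\iota$ exchanges the factors. Here $U$ is the germ of $S^{(m)}$ at $\xi$, which is also the corresponding germ of $E^{(m)}$. This proves the first claim.

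Embed $U$ in $\C^e$, with coordinates $x$ and equations $f_1,\dots,f_r$. Lift $x$ to $\mcal Z$ and set $y=\iota^*x$. This embeds $(\mcal Z,z)$ equivariantly in $\C^e\times\C^e\times B$. Choose elements $\Phi_i(x,y,t)$ of its ideal which lift $f_i(x)$. Since $\mcal Z$ is flat over $B$, the ideal is generated by the functions $\Phi_i(x,y,t)$ and $\Phi_i(y,x,t)$. Hence $\mcal F$ is defined in $\C^e\times B$ by the functions $\Phi_i(x,x,t)$.

Again by flatness, every relation $\sum a_if_i=0$ lifts to a relation
$$\sum A_i\,\Phi_i(x,y,t)+\sum A_i'\,\Phi_i(y,x,t)=0$$
with $A_i|_{t=0}=a_i(x)$ and $A_i'|_{t=0}=0$. Putting $y=x$, we obtain a lift of the given relation to the equations of $\mcal F$. Therefore $\mcal F$ is flat over $B$ at $z$, and after shrinking $B$ it is flat everywhere.
\end{proof}

A neighbourhood of $F_0$ in $\mcal F$ retracts onto $F_0$. Thus the cover $Y_0\to F_0$ extends to an \'etale double cover $\mcal Y\to\mcal F$. Let $Y_t$ be the fibres of $\mcal Y\to B$, and let
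$$\mu_t\colon M\longrightarrow H^2(Y_t,\Q)$$
be the pullback along $Y_t\to Z_t$. The map $\mu_0$ sends $u$ to $(2u,\dots,2u)\in H^2(S^m,\Q)^W$. So it is an isomorphism, and $\mu_0(h)$ is ample.

\begin{pro}\label{pro:smoothing}
For $t\in B^\circ$ the fibre $Y_t$ is a connected projective manifold of dimension $n$, with $K_{Y_t}\simeq\OO_{Y_t}$ and $H^i(Y_t,\OO_{Y_t})=0$ for $0<i<n$. There is a relatively very ample line bundle $\mcal L$ on $\mcal Y$ whose class on $Y_t$ is a multiple of $\mu_t(h)$.
\end{pro}
\begin{proof}
Connectedness and the vanishing follow from Lemmas \ref{lem:Y0} and \ref{lem:flat} by semicontinuity. Since $Y_0$ is Gorenstein, $\omega_{\mcal Y/B}$ is a line bundle. Its nowhere vanishing section on $Y_0$ extends, because $H^1(Y_0,\OO_{Y_0})=0$. Finally, an ample line bundle on $Y_0$ whose class is a multiple of $\mu_0(h)$ extends, because $H^2(Y_0,\OO_{Y_0})=0$.
\end{proof}

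\section{Calculating $N^1(Y_t)$ and $\Aut(Y_t)$}

The main point of this section is that the smoothing creates no divisor classes. Choose a disc $D\subseteq B$ with $D\cap B_0=\{0\}$, and denote its coordinate by $t$. Let $R^i\psi$ be the sheaves of nearby cycles of $\mcal Y_D\to D$, with rational coefficients. Their stalks are the cohomology groups of the Milnor fibres, which we take over small real $t>0$.

\begin{lem}\label{lem:sign}
On every connected component of $\Delta$, the sheaf $R^1\psi$ vanishes and $R^2\psi$ is a non-trivial local system of rank one. Near each point of $\Delta$, the space $\mcal Y_D$ has an equation $x_1^2+x_2^2+x_3^2=t^j$ in $\C^3\times\C^{n-2}\times D$.
\end{lem}
\begin{proof}
Within this proof $\Delta$ denotes one component. Set $q(x)=x_1^2+x_2^2+x_3^2$. By the Morse lemma with parameters, $\mcal Y_D$ is defined near a point of $\Delta$ by a function
$$\Phi=q(x)-t^jc(u,t),\qquad j\geq1,\quad c(u,0)\not\equiv0,$$
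where $u$ restricts to a system of coordinates on $\Delta$. The second term is present because the nearby fibres are smooth. The relative singular space has the ideal $(x,t^jc)$, and $j$ is its multiplicity along $\Delta$. Thus $j$ is the same in all charts.

We compare two charts. The change of coordinates extends to the ambient spaces over $D$, and $\Phi'=\varepsilon\Phi$ for a unit $\varepsilon$. Since the relative singular space is preserved, we have
\begin{equation}\label{eq:change}
x'=Ax+O(t^j)
\end{equation}
for a matrix $A$ of holomorphic functions. In the identity $\Phi'=\varepsilon\Phi$ we put first $x=0$, and then $t=0$. This gives the following relations on $\Delta$:
$$c'=\varepsilon c,\qquad A^{\mathsf T}A=\varepsilon I,\qquad(\det A)^2=\varepsilon^3.$$
Let $J=\det(\partial u'/\partial u)$ on $\Delta$. The residue of $dx\wedge du/\Phi$ generates $K_{Y_0}$, and along $\Delta$ it changes by the factor $\varepsilon^{-1}J\det A$. As $K_{Y_0}$ is trivial, this cocycle is a coboundary, and so is its square $\varepsilon J^2$. By Lemma \ref{lem:Y0}(4), $J^2$ is a coboundary. Hence the functions $c(u,0)$ form a non-zero section of a trivial line bundle on $\Delta$. By Lemma \ref{lem:Y0}(4) again, this section has no zeros.

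We may therefore rescale $x$ so that $c=1$ in every chart, which proves the last claim. Now $\varepsilon=1$ and $A\in\Or_3(\C)$ on $\Delta$. Moreover, $J\det A$ is a coboundary while $J$ is not. Thus the cocycle $\det A=\pm1$ is non-trivial.

The Milnor fibre at $y\in\Delta$ retracts onto the sphere $\{x\in t^{j/2}S^2,\ u=u(y)\}$, where $S^2\subseteq\R^3$ is the unit sphere. Hence $R^1\psi=0$, and $R^2\psi$ is locally constant of rank one. By \eqref{eq:change}, the restriction of $t^{-j/2}x'$ to this sphere converges for $t\to0$ to the map $A(y)\colon S^2\to\{q=1\}$. That map has degree $\det A(y)$ on $H_2$. So the transition functions of $R^2\psi$ are $\det A$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:picard}
For $t\in B^\circ$, the fibre $Y_t$ is a strict Calabi-Yau manifold and $\mu_t\colon M\to N^1(Y_t)_\Q$ is an isomorphism.
\end{thm}
\begin{proof}
By Proposition \ref{pro:smoothing}, it remains to compute $H^2(Y_t,\Q)$ and $\pi_1(Y_t)$. Since $B^\circ$ is connected, we may assume that $t\in D$ is small and positive.

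Embed the family by $\mcal L$ and intersect it with $n-3$ general hyperplanes. We obtain a family of threefolds $T_t$. By Lemma \ref{lem:Y0}(3), the singular locus of $T_0$ is the smooth curve $C=T_0\cap\Delta$, along which the hyperplanes are transversal to $\Delta$. Their equations can be taken among the coordinates $u$ in Lemma \ref{lem:sign}. Thus $T_t$ is smooth for small $t\neq0$, and the nearby cycles of this family are the restrictions of the sheaves $R^i\psi$.

By the Lefschetz theorem for quasi-projective manifolds \cite[Part II, 5.1]{GM88}, each component of $\Delta$ meets $T_0$ in a connected curve whose fundamental group surjects onto that of the component. Lemma \ref{lem:sign} then gives $H^0(C,R^2\psi)=0$. As $R^0\psi=\Q$ and $R^1\psi=0$ on $T_0$, the spectral sequence of nearby cycles shows that specialisation is an isomorphism
$$H^2(T_0,\Q)\simeq H^2(T_t,\Q).$$
By the Lefschetz hyperplane theorem, $H^2(Y_t,\Q)\simeq H^2(T_t,\Q)$. The preimage of $T_0$ in $S^m$ is a smooth complete intersection of ample divisors. Applying the same theorem to it and taking $W$-invariants, we get $H^2(Y_0,\Q)\simeq H^2(T_0,\Q)$. Since $\mu_0$ is an isomorphism, so is $\mu_t$.

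One more general hyperplane gives a family of surfaces $P_t$, and $\pi_1(P_t)\simeq\pi_1(Y_t)$ for $t\neq0$. We have $P_0=\widetilde P/W$, where $\widetilde P\subseteq S^m$ is a smooth complete intersection of ample divisors and hence simply connected. The fixed locus of a reflection has dimension $n-2$, so it meets $\widetilde P$. Thus $W$ is generated by elements with fixed points on $\widetilde P$, and $P_0$ is simply connected by \cite{Ar68}. The singularities of $P_0$ are nodes. Therefore $P_t$ is diffeomorphic to the minimal resolution of $P_0$, which is simply connected as well.
\end{proof}

In particular $Y_t$ is the universal cover of $F_t$, and every isomorphism $F_t\to F_{t'}$ lifts to an isomorphism $Y_t\to Y_{t'}$.

Let $\varphi\in\GL(M)$ be the isometry which is the identity on $(M^G)^\perp$, and which multiplies the vectors $x_\pm$ of \eqref{eq:rays} by $5\pm2\sqrt6$. It is defined over $\Q$, and it commutes with $G$. Its eigenvalues are algebraic units, so it preserves some lattice in $M$. Hence a power of $\varphi$ preserves $N^1(E)$.

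\begin{pro}\label{pro:auto}
There are $t\in B^\circ$ and $f\in\Aut(Y_t)$ such that $\mu_t^{-1}f^*\mu_t$ is a positive power of $\varphi$.
\end{pro}
\begin{proof}
Let $t_1\in B_0$ be very general. Then $X_{t_1}=S'^{[n]}$, where $S'$ is the K3 cover of a very general Enriques surface, and $N$ is the transcendental part of $H^2(S',\Q)$. By Theorem \ref{thm:aut}(2), some power of $\varphi$ is induced by an automorphism of $S'$. This automorphism has finite order on $N$, so after passing to a further power it is trivial there.

The induced automorphism of $S'^{[n]}$ is then trivial on $N\oplus\Q\delta$. By the local Torelli theorem it extends to an automorphism $\tilde f$ of $X_t$, for all $t\in B$ close to $t_1$. Choose such a $t$ in $B^\circ$, so that $X_t=Z_t$. The involution $\iota$ of $Z_t$ acts by $1$ on $M$ and by $-1$ on $N$, because these classes come from $Z_0$. Being an isometry, it sends $\delta$ to $\pm\delta$. Thus $\tilde f$ and $\iota$ commute on $H^2(X_t,\Q)$, and by Theorem \ref{thm:aut}(1) they commute. Therefore $\tilde f$ preserves $F_t$, and we take for $f$ a lift to $Y_t$.
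\end{proof}

\section{Structure of $\Nef(X)$ over a number field}

Fix $t$ as in Proposition \ref{pro:auto}, and embed $Y_t$ in a projective space $\PS^r$ by the complete linear system of $\mcal L|_{Y_t}$. In the Hilbert scheme of $\PS^r$, consider the open set of strict Calabi-Yau manifolds embedded by complete linear systems. It is smooth: the manifolds are unobstructed, their line bundles deform since $H^2(\OO)=0$, and the sections deform by Kodaira vanishing. Let $\mcal H$ be the connected component which contains $Y_t$.

Using $\mu_t$, we view the monodromy group of the universal family over $\mcal H(\C)$ on $H^2$ as a subgroup $\Gamma\subseteq\GL(M)$. It preserves a lattice, the polarisation and the intersection numbers. Hence it is finite by the Hodge index theorem.

\begin{lem}\label{lem:monodromy}
We have $G\subseteq\Gamma$.
\end{lem}
\begin{proof}
Let $g\in G$. By Lemma \ref{lem:family}, $g$ induces an isomorphism $F_t\to F_{gt}$. A lift $\tilde g\colon Y_t\to Y_{gt}$ satisfies $\tilde g^*\mu_{gt}=\mu_tg^*$. Since $h$ is invariant and $\Pic(Y_t)$ is torsion free, $\tilde g$ respects the restrictions of $\mcal L$.

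Join $t$ to $gt$ by a path in $B^\circ$, and choose bases of the spaces of sections of $\mcal L$ continuously along it. This gives a path in $\mcal H(\C)$ whose end points are projectively equivalent via $\tilde g$. As $\PGL_{r+1}(\C)$ is connected, we can close it up to a loop inside the orbit of $Y_t$. The monodromy of this loop is $g^*$.
\end{proof}

\begin{pro}\label{pro:descent}
There are a number field $k$, a strict Calabi-Yau manifold $X$ of dimension $n$ over $k$, and an isomorphism $N^1(X_{\bar k})_\Q\simeq M$ such that $h$ is ample, the image of $\Gal(\bar k/k)$ in $\GL(M)$ is $G$, and a positive power of $\varphi$ is induced by an automorphism of $X_{\bar k}$.
\end{pro}
\begin{proof}
The variety $\mcal H$ is defined over a number field $k_0\subseteq\C$, and we may assume that $\sqrt{-1}\in k_0$. The \'etale fundamental group of $\mcal H$ acts on $H^2(-,\Q_\ell(1))$ of the geometric generic fibre. This space is spanned by the classes of finitely many divisors, so the action has finite image. The image of the geometric fundamental group is $\Gamma$, and after enlarging $k_0$ the two images agree.

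Let $\mcal H'\to\mcal H$ be the corresponding Galois cover with group $\Gamma$. It is geometrically irreducible, and the local system $H^2(-,\Q)$ on $\mcal H'(\C)$ is identified with the constant system $M$. By Lemma \ref{lem:extend} and Proposition \ref{pro:auto}, there is a non-empty analytic open set $\Omega\subseteq\mcal H'(\C)$ over which every fibre has an automorphism inducing a positive power of $\varphi$.

By Lemma \ref{lem:monodromy} we can form the quotient $\mcal H'/G$. Replacing it by a dense Zariski open subset, and $\mcal H'$ by the preimage of that subset, we obtain finite \'etale maps
$$\mcal H'\longrightarrow\mcal H'/G\longrightarrow V,$$
where $V$ is open in an affine space over $k_0$. By Hilbert's irreducibility theorem with weak approximation \cite{Ek90}, the points $v\in V(k_0)$ whose fibre in $\mcal H'$ is the spectrum of a field are dense in $V(\C)$. Choose such a point in the image of $\Omega$.

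Let $k$ be the residue field of the unique point of $\mcal H'/G$ over $v$, and let $X$ be the corresponding fibre of the universal family. The $G$-torsor $\mcal H'\to\mcal H'/G$ is connected over this point. Hence, in the marking given by a point of $\Omega$ over $v$, the Galois group of $k$ acts on $N^1(X_{\bar k})_\Q=M$ with image $G$. The automorphism of $X_\C$ provided by $\Omega$ is defined over $\bar k$, because the automorphism scheme is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X$ be as in Proposition \ref{pro:descent}. Then $N^1(X)_\Q=M^G$, and so $\rho(X)=2$.

Let $f\in\Aut(X_{\bar k})$ induce a positive power of $\varphi$, and let $K$ be the kernel of $\Aut(X_{\bar k})\to\GL(M)$. This is a finite normal subgroup. Replacing $f$ by a power, we may assume that $f$ centralises $K$. Let $\sigma\in\Gal(\bar k/k)$. Since $\varphi$ commutes with $G$, the automorphisms $\sigma(f)$ and $f$ act in the same way on $M$. Thus $\sigma(f)=\kappa f$ for some $\kappa\in K$, and
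$$\sigma\big(f^{|K|}\big)=\kappa^{|K|}f^{|K|}=f^{|K|}.$$
Hence $f^{|K|}$ is defined over $k$, and we replace $f$ by it.

We have $f^*x_\pm=\alpha^{\pm1}x_\pm$ for some $\alpha>1$, and $h$ is a combination of $x_+$ and $x_-$ with positive coefficients. For $i\to\infty$, the ample classes $\alpha^{-i}(f^{\pm i})^*h$ converge to positive multiples of $x_\pm$. So $x_+$ and $x_-$ are nef. They are not big, since $x_\pm^n=\alpha^{\pm n}x_\pm^n$ forces $x_\pm^n=0$. Therefore they span both $\Nef(X)$ and $\Effb(X)$. By \eqref{eq:rays}, this proves (2).

A subgroup of index at most two in $\Aut(X)$ preserves both boundary rays. Its image in $\GL\big(N^1(X)\big)$ is a non-trivial discrete subgroup of $\{\operatorname{diag}(\beta,\beta^{-1})\mid\beta>0\}$, hence infinite cyclic; compare \cite[Theorem 3.9]{LP13}. The kernel of the action on $N^1(X)$ fixes an ample class, so it is finite. Thus $\langle f\rangle$ has finite index in $\Aut(X)$, which proves (1).
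\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Existence for even $n$ is Theorem \ref{thm:B}. For the converse we check that the argument of \cite{Og14} and \cite[Lemma 3.4]{LP13} works over any field.

Assume that $\rho(X)=2$ and that $\Aut(X)$ is infinite, and let $x_1$ and $x_2$ span the boundary rays of $\Nef(X)$. The action on $N^1(X)$ has finite kernel and preserves a lattice. Hence there is $f\in\Aut(X)$ with $f^*x_1=\beta x_1$ and $f^*x_2=\beta^{-1}x_2$ for some $\beta>1$. Invariance of intersection numbers gives $x_1^i\cdot x_2^{n-i}=0$ whenever $2i\neq n$. Since $(x_1+x_2)^n>0$, the dimension $n$ is even.
\end{proof}

\begin{rem}
The manifolds in Theorem \ref{thm:B} satisfy the Cone conjecture over $k$. Indeed, an irrational extremal ray of $\Effb(X)$ contains no non-zero effective class, so $\Nef(X)\cap\Eff(X)=\Amp(X)\cup\{0\}$. The image of $\Aut(X)$ in $\GL\big(N^1(X)\big)$ is infinite cyclic or infinite dihedral. The construction of a rational polyhedral fundamental domain in the proof of \cite[Theorem 4.5]{LP13} uses only these two facts.
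\end{rem}

\begin{thebibliography}{FMOS22}

\bibitem[Ar68]{Ar68}
M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BP83]{BP83}
W.~Barth and C.~Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. \textbf{73} (1983), 383--411.

\bibitem[Be83a]{Be83a}
A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Be83b]{Be83b}
A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem[BLL20]{BLL20}
M.~Bright, A.~Logan and R.~van Luijk, \emph{Finiteness results for K3 surfaces over arbitrary fields}, Eur. J. Math. \textbf{6} (2020), 336--366.

\bibitem[DK02]{DK02}
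I.~Dolgachev and J.~Keum, \emph{Birational automorphisms of quartic Hessian surfaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 3031--3057.

\bibitem[Ek90]{Ek90}
T.~Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, 1990, 241--249.

\bibitem[FMOS22]{FMOS22}
L.~Flapan, E.~Macr\`i, K.~O'Grady and G.~Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. \textbf{300} (2022), 3457--3495.

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HT13]{HT13}
B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013), 33--56.

\bibitem[LOP18]{LOP18}
V.~Lazi\'c, K.~Oguiso and Th.~Peternell, \emph{The Morrison-Kawamata cone conjecture and abundance on Ricci flat manifolds}, Adv. Lect. Math. 42, International Press, 2018; arXiv:1611.00556.

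\bibitem[LP13]{LP13}
V.~Lazi\'c and Th.~Peternell, \emph{On the Cone conjecture for Calabi-Yau manifolds with Picard number two}, Math. Res. Lett. \textbf{20} (2013), 1103--1113; arXiv:1207.3653.

\bibitem[Ma10]{Ma10}
E.~Markman, \emph{Modular Galois covers associated to symplectic resolutions of singularities}, J. Reine Angew. Math. \textbf{644} (2010), 189--220.

\bibitem[Na01]{Na01}
Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. \textbf{319} (2001), 597--623.

\bibitem[Og14]{Og14}
K.~Oguiso, \emph{Automorphism groups of Calabi-Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014), 775--795; arXiv:1206.1649.

\bibitem[OS11]{OS11}
K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011), 215--235.

\bibitem[Se26]{Se26}
D.~Serebrennikov, \emph{Constructibility aspects of the cone conjecture}, arXiv:2604.27303.

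\bibitem[Wi92]{Wi92}
P.~M.~H.~Wilson, \emph{The K\"ahler cone on Calabi-Yau threefolds}, Invent. Math. \textbf{107} (1992), 561--583.

\bibitem[Xu26]{Xu26}
F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
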